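\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\Comm}{\mathit{Comm}}
\newcommand{\com}{\mathrm{com}}

\title{On commuting elements and spaces of maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Cohen and M.~Stafa showed that the identity component of the space
$\Comm(G)$ of commuting words in a compact connected Lie group becomes
equivalent to $G\times_N J(T)$ once the order of the Weyl group is inverted.
This paper gives a short proof, by one induction on $\dim G$ using tubular
neighborhoods and Mayer--Vietoris sequences. It needs no sheaf cohomology, no
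triangulation, no stable splitting, and no prior knowledge of the homology of
$G/T$. The starting point is that commutativity of a word is a condition on its
isotropy group. The same observation reduces the stable decomposition of
$\Comm(G)$ to that of the James construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$, normalizer
$N=N_G(T)$, and Weyl group $W=N/T$. The James construction $J(G)$ is the space
of words in the elements of $G$, in which the letter $1$ may be deleted. The
words whose letters commute form the subspace $\Comm(G)$. The main theorem of
F.~Cohen and M.~Stafa \cite{CS} compares its identity component with
$G\times_NJ(T)$, and so computes its homology with $|W|$ inverted.

The method used here is to work with the conjugation action on all of $J(G)$.
Both spaces in the comparison are obtained from $J(G)$ by constructions which
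depend only on isotropy groups, and which therefore respect equivariant
homotopies. This moves the problem from singular varieties of commuting tuples
to smooth $G$-manifolds. There, induction on $\dim G$ settles every action
without fixed points. One such action, on a sphere in the Lie algebra, then
supplies what is needed at the fixed points.

Precise statements, and a comparison with the known proof, are given in
Section~\ref{sec:summary}.

\section{Summary of results}\label{sec:summary}

A.~Adem and F.~Cohen \cite{AC} showed that the spaces
$\Ho(\Z^n,G)\subset G^n$ of commuting tuples split after one suspension, and
Adem--Cohen--G\'omez \cite{ACG} made the splitting equivariant. T.~Baird
\cite{Baird} computed the cohomology of the identity component $\Ho(\Z^n,G)_1$
over fields in which $|W|$ is invertible. Cohen and Stafa \cite{CS} built on
\cite{AC} and \cite{Baird} to treat all $n$ at once. Later work of
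Ramras--Stafa \cite{RS}, Kishimoto--Takeda \cite{KT} and Gritschacher--Hone
\cite{GH} takes Baird's theorem as its input.

Throughout, $R=\Z[1/|W|]$, and $H_*$ is singular homology with coefficients in
$R$. Write $\T[V]$ for the tensor algebra on $V=\widetilde H_*(T)$.

\begin{defn}
Let $\Comm(G)_1$ be the path-component of the empty word in $\Comm(G)$. Define
\[
\Theta:G\times_NJ(T)\to\Comm(G),\qquad
\Theta[g,(t_1,\dots,t_n)]=(gt_1g^{-1},\dots,gt_ng^{-1}).
\]
A map is \emph{acyclic} if its homotopy fibre over every point of the target
has the $R$-homology of a point.
\end{defn}

The main theorem is the following; see \cite[Theorems 2.15, 2.16 and 6.3]{CS}.

\begin{thm}[Cohen--Stafa]\label{thm:main}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item The image of $\Theta$ is $\Comm(G)_1$.
\item The map $\Theta:G\times_NJ(T)\to\Comm(G)_1$ is acyclic. Equivalently,
every class in the reduced integral homology of its homotopy fibre is killed by
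a power of $|W|$.
\item This map is an isomorphism in $R$-homology, hence a homotopy equivalence
after localization away from $|W|$, and
\[
H_*(\Comm(G)_1)\cong H_*(G/T)\otimes_{R[W]}\T[V].
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Three points in the wording of \cite{CS} need comment.

(a) Theorem 2.15 there also calls the homotopy fibre $F$ simply-connected. This
is false for non-abelian $G$. The composite
$G/N=\Theta^{-1}(1)\to F\to G\times_NJ(T)\to G/N$ is the identity, so
$\pi_1(F)$ surjects onto $W$. Since the source of $\Theta$ need not be
nilpotent, localization here means Bousfield's \cite{Bou}, which inverts the
$R$-homology isomorphisms. By (2), the localization of $F$ is contractible.

(b) The torsion is said there to have order dividing $|W|$. This is read here
as dividing a power of $|W|$, which is what the argument in \cite{CS}, carried
out over $R$, can detect. No bound on the exponent is claimed.

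(c) The subscript $1$ can be dropped if every abelian subgroup lies in a
maximal torus. It cannot be dropped for all simply-connected $G$, since the rank
two group $G_2$ contains $(\Z/2)^3$.
\end{rmk}

Regard $G/N$ as the manifold of maximal tori of $G$, by $gN\mapsto gTg^{-1}$.

\begin{defn}
For a $G$-space $X$, let
\[
\widetilde X=\{(S,x)\in G/N\times X : \text{the torus $S$ fixes $x$}\}.
\]
Let $X_{\max}$ be its image in $X$, and let
$\theta_X:\widetilde X\to X_{\max}$ be the projection. Call $X$ \emph{good} if
$\theta_X$ is acyclic.
\end{defn}

Recall that an equivariant map $Y\to G/H$ identifies $Y$ with the fibre bundle
$G\times_HY'$, where $Y'$ is the fibre over the identity coset. In particular,
$\widetilde X=G\times_NX^T$ and $\theta_X[g,x]=gx$. Theorem~\ref{thm:main} is
deduced from the next statement. Manifolds have no boundary, and need not be
compact or connected.

\begin{thm}\label{thm:manifolds}
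Every smooth $G$-manifold is good.
\end{thm}

The stable decompositions \cite[Theorems 2.11, 2.12 and 2.14]{CS} play no part
in the proof of Theorem~\ref{thm:main}, but the same point of view recovers them
for compact connected groups. Let $\widehat X^n$ be the $n$-fold smash power.
Let $\widehat{\Ho}(\Z^n,G)$ and $\widehat{\Ho}(\Z^n,G)_1$ be the images of
$\Ho(\Z^n,G)$ and $\Ho(\Z^n,G)_1$ in $\widehat G^n$, and put
$Q_n=(G\times_N\widehat T^n)/(G/N)$.

\begin{thm}[Cohen--Stafa]\label{thm:split}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item $\Sigma\Comm(G)\simeq\bigvee_{n\ge1}\Sigma\widehat{\Ho}(\Z^n,G)$, and
likewise with subscripts $1$.
\item $\Sigma(G\times_NJ(T))\simeq\Sigma(G/N)\vee\bigvee_{n\ge1}\Sigma Q_n$.
\item The conjugation map $Q_n\to\widehat{\Ho}(\Z^n,G)_1$ is an isomorphism in
$R$-homology. Hence it and its suspension are equivalences after localization
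away from $|W|$.
\end{enumerate}
\end{thm}

\begin{rmk}
The known proof of Theorem~\ref{thm:main} runs through \cite{Baird} and
\cite{CS} as follows.
\begin{enumerate}
\item The identity component is identified by appeal to the classification of
components by Borel--Friedman--Morgan \cite{BFM} and Kac--Smilga \cite{KS}.
\item The Schubert cells of flag manifolds show that the point inverses of
$G\times_NT^n\to\Ho(\Z^n,G)_1$ are acyclic.
\item The Vietoris--Begle theorem gives an isomorphism in sheaf cohomology.
Passing to singular theory requires a local property, such as local
contractibility, of the singular variety $\Ho(\Z^n,G)$.
\item The cofibration theorem of \cite{AC} and two stable splittings carry the
result over to $\Comm(G)_1$.
\end{enumerate}
None of these tools is used below. The acyclicity of $G/N$, which is the input
to that proof, comes out of the induction here. The argument also controls the
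homotopy fibre directly, whatever the fundamental group of $G$.
\end{rmk}

\begin{rmk}
The map $\theta_X$ is the one studied by Baird, and the analogue of
Theorem~\ref{thm:manifolds} in sheaf cohomology over a field follows from
\cite[Theorem 3.3]{Baird}. M.~Franz \cite[Lemma 5.4]{Franz} proves a related
statement, also by Vietoris--Begle. The notation $X_{\max}$ follows
Goertsches--Rollenske \cite{GR}. Induction over isotropy groups by means of
tubes is a standard device in transformation groups. The idea of proving $G/N$
acyclic by induction through centralizers is not claimed as new. I recall it
from J.~Dupont's notes \cite[Chapter 8]{Dupont}, with real coefficients and with
$G$ in place of the sphere used here. What is offered is the single induction
which proves Theorem~\ref{thm:manifolds} together with that acyclicity, and the
reduction of the theorems of \cite{CS} to statements about $J(G)$.
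\end{rmk}

Besides elementary homotopy theory, the proofs use the following textbook facts.
\begin{enumerate}
\item[(A)] Maximal tori of a compact connected Lie group are conjugate, and each
is its own centralizer. The non-abelian such groups of rank one are $SU(2)$ and
$SO(3)$ \cite[Chapters IV, V]{BtD}.
\item[(B)] A closed invariant submanifold of a smooth $G$-manifold $M$, such as
an orbit or the fixed set $M^G$, has an invariant open tubular neighborhood
\cite[VI.2]{Bredon}.
\item[(C)] An acyclic map is an isomorphism on $H_*$, by the Serre spectral
sequence. If $W$ acts freely on a Hausdorff space $Y$, the transfer shows that
$H_*(Y)\to H_*(Y/W)$ is the projection onto the coinvariants.
\item[(D)] There is a natural isomorphism $H_*(J(T))\cong\T[V]$ \cite{BS}.
\end{enumerate}

\section{The James construction as a $G$-space}\label{sec:james}

The space $J(G)$ has the quotient topology from $\bigsqcup_nG^n$, and $G$ acts
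on it by conjugating every letter. Let $J_n$ be the image of $G^n$. Each compact
subset of $J(G)$ lies in some $J_n$, and $J_n\setminus J_{n-1}$ is the smooth
$G$-manifold $(G\setminus\{1\})^n$. The isotropy group $G_x$ of a tuple or word
$x$ is the common centralizer of its letters.

\begin{lemma}\label{lem:isotropy}
Let $x$ be a tuple or a word.
\begin{enumerate}
\item The letters of $x$ commute if and only if $G_x$ contains its own
centralizer.
\item The letters of $x$ lie in a given maximal torus $S$ if and only if
$S\subset G_x$.
\end{enumerate}
In particular $J(G)^T=J(T)$, the image of $\Theta$ is $J(G)_{\max}$, and
$\Theta=\theta_{J(G)}$.
\end{lemma}

\begin{proof}
If the letters commute, they lie in $G_x$, so anything centralizing $G_x$ fixes
$x$. Conversely, the letters always centralize $G_x$, and if they lie in $G_x$
then they commute. Part (2) holds because $S$ is its own centralizer.
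\end{proof}

Fix an invariant inner product on the Lie algebra $\g$, and $\epsilon>0$ such
that $\exp$ embeds the ball of radius $3\epsilon$. Put
$D=\{\exp\xi:|\xi|<\epsilon\}$. The homotopy in the next proof is of the kind
used in \cite{AC,ACG}.

\begin{lemma}\label{lem:nbhd}
For $n\ge1$, let $U_n\subset J_n$ be the image of the $n$-tuples with an entry
in $D$. Then $U_n$ is an invariant open neighborhood of $J_{n-1}$ in $J_n$, the
inclusion $J_{n-1}\subset U_n$ is a $G$-homotopy equivalence, and $U_n/J_{n-1}$
is $G$-contractible.
\end{lemma}

\begin{proof}
The tuples in question form a saturated invariant open set. Choose a continuous
$\lambda:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\epsilon]$ and to $0$ on
$[2\epsilon,\infty)$. For $0\le s\le1$ define $h_s:G\to G$ by
\[
h_s(\exp\xi)=\exp\big((1-s\lambda(|\xi|))\xi\big)\quad\text{for }|\xi|<3\epsilon,
\]
and by the identity elsewhere. Applied to every letter, $h_s$ is an equivariant
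homotopy which starts at the identity, preserves $U_n$ and $J_{n-1}$, and ends
by carrying $U_n$ into $J_{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:manifolds}}

\begin{lemma}\label{lem:formal}
A $G$-space $X$ is good in each of the following cases.
\begin{enumerate}
\item It is $G$-homotopy equivalent to a good space.
\item It is the union of invariant open sets $U,U'$ with $U$, $U'$ and
$U\cap U'$ good.
\item It is a directed union of good invariant subspaces, and every compact
subset lies in one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariant maps can only enlarge isotropy groups. So $G$-maps and
$G$-homotopies induce maps and homotopies on $\widetilde X$ and on $X_{\max}$,
compatibly with $\theta$. This gives (1).

For (2) and (3), let $P\to X_{\max}$ be the fibration of paths starting at a
chosen point. The homotopy fibre of $\theta_X$ over that point is the pullback
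$F=\widetilde X\times_{X_{\max}}P$. Pulling back along a fibration preserves
homotopy fibres. Hence, for each good invariant $Y\subset X$, the part of
$F\to P$ lying over $Y_{\max}$ is acyclic, and so is a homology isomorphism.
Mayer--Vietoris in case (2), or a direct limit in case (3), gives
$H_*(F)\cong H_*(P)$. Finally, $P$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
Keep the ring $R$ fixed, and use induction on dimension among the compact
connected groups whose Weyl group has order invertible in $R$. For a torus,
$\theta_M$ is an identity map. Assume then that $G$ is not abelian.

\smallskip
\emph{Step 1: a smooth $G$-manifold $M$ without fixed points is good.}
Call an invariant open set $U\subset M$ \emph{small} if it has a smooth
equivariant map to $G/H$ for some closed subgroup $H\ne G$. Such a map is a
submersion, so its fibre $U'$ over the identity coset is a smooth $H$-manifold.

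If $H$ contains no maximal torus of $G$, then $U_{\max}$ is empty. Otherwise the
maximal tori of $G$ lying in $H$ are the maximal tori of the identity component
$H^0$. Thus $\theta_U$ is a map of bundles over $G/H$ which on fibres is the map
$\theta_{U'}$ formed for the group $H^0$, and the two maps have the same
homotopy fibres. Now $\dim H^0<\dim G$, and the Weyl group of $H^0$ embeds in
$W$. So $\theta_{U'}$ is acyclic by induction. In either case $U$ is good.

An invariant open subset of a small set is small. Hence finite unions of small
sets are good, by Lemma~\ref{lem:formal}(2) and induction on the number of sets.
Tubular neighborhoods of orbits are small and cover $M$, so $M$ is good by
Lemma~\ref{lem:formal}(3).

\smallskip
\emph{Step 2: $G/N$ has the $R$-homology of a point.}
Let $Z$ be the identity component of the center of $G$, and let $\Sph$ be the
unit sphere in the orthogonal complement of its Lie algebra in $\g$. The adjoint
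action on $\Sph$ has no fixed points. Every vector is tangent to a maximal torus
and is fixed by it, so $\Sph_{\max}=\Sph$. By Step~1,
$H_*(\widetilde\Sph)\cong H_*(\Sph)$.

Choose $v\in\Sph^T$. The covering $G/T\to G/N$, which is surjective on $H_*$,
factors as
\[
G/T\longrightarrow\widetilde\Sph\longrightarrow G/N,\qquad
gT\mapsto(gTg^{-1},gv)\mapsto gTg^{-1}.
\]
Therefore $\widetilde H_*(G/N)$ is a quotient of $\widetilde H_*(\Sph)$, and is
concentrated in degree
\[
\dim\Sph=\dim G/N+\ell-1,
\]
where $\ell\ge1$ is the rank of $G/Z$. If $\ell\ge2$, this degree exceeds the
dimension of the manifold $G/N$, so $\widetilde H_*(G/N)=0$. If $\ell=1$, then
$G/Z$ is $SU(2)$ or $SO(3)$, so $G/N=\RP^2$ and $|W|=2$, with the same
conclusion.

\smallskip
\emph{Step 3: every smooth $G$-manifold $M$ is good.}
The map $\theta_{M^G}$ is the projection $G/N\times M^G\to M^G$, which is
acyclic by Step~2. So an invariant tubular neighborhood $U$ of $M^G$ is good,
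by Lemma~\ref{lem:formal}(1). Both $M\setminus M^G$ and $U\setminus M^G$ are
good by Step~1. Lemma~\ref{lem:formal}(2) completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The following description of the identity component is known
\cite[Lemma 4.2]{Baird}. It has a direct proof.

\begin{lemma}\label{lem:component}
The set $(G^n)_{\max}$ is open and closed in $\Ho(\Z^n,G)$, and equals
$\Ho(\Z^n,G)_1$.
\end{lemma}

\begin{proof}
As the image of $G\times T^n$, this set is compact and path-connected, so only
openness is in question. Let $x\in(G^n)_{\max}$, and let $r$ be the equivariant
retraction of a tubular neighborhood of its orbit in $G^n$. Let $y$ be a
commuting tuple close to $x$, and put $z=r(y)$. Then $y_i=z_i\exp\xi_i$ for
unique $\xi_i$ with $|\xi_i|<\epsilon$.

The group $G_y$ fixes $z$, and hence fixes each $\xi_i$ by uniqueness. So the
one-parameter groups $\exp(t\xi_i)$ centralize $G_y$. By
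Lemma~\ref{lem:isotropy}(1) they lie in the identity component $A$ of the center
of $G_y$, which is a torus in $G_z$. Extend $A$ to a maximal torus $S$ of
$G_z^0$. Since $z$ is conjugate to $x$, the torus $S$ is maximal in $G$. It
contains each $z_i$ by Lemma~\ref{lem:isotropy}(2), and it contains each
$\exp\xi_i$. Thus $y\in S^n\subset(G^n)_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The subspace $\Comm(G)$ is closed in $J(G)$, so it has the quotient topology
from its preimage $\bigsqcup_n\Ho(\Z^n,G)$. The preimage of $J(G)_{\max}$ is
$\bigsqcup_n(G^n)_{\max}$. By Lemma~\ref{lem:component}, $J(G)_{\max}$ is open
and closed in $\Comm(G)$. Being the image of $\Theta$, it is path-connected, and
so equals $\Comm(G)_1$.

(2) By Lemma~\ref{lem:isotropy}, the claim is that $J(G)$ is good. The point
$J_0$ is good by Theorem~\ref{thm:manifolds}. If $J_{n-1}$ is good, then so is
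$U_n$, by Lemmas~\ref{lem:nbhd} and \ref{lem:formal}(1). The spaces
$J_n\setminus J_{n-1}$ and $U_n\setminus J_{n-1}$ are smooth $G$-manifolds, and
hence good. So $J_n$ is good by Lemma~\ref{lem:formal}(2), and $J(G)$ is good by
Lemma~\ref{lem:formal}(3).

(3) An acyclic map is a homology isomorphism. The space $G\times_NJ(T)$ is the
quotient of $G/T\times J(T)$ by a free action of $W$, and
$H_*(J(T))\cong\T[V]$ is free over $R$. The transfer and the K\"unneth theorem
give
\[
H_*(\Comm(G)_1)\cong\big(H_*(G/T)\otimes_R\T[V]\big)_W
=H_*(G/T)\otimes_{R[W]}\T[V].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:split}}

The classical splitting of the James construction \cite{James} holds
equivariantly. A standard argument is included for completeness.

\begin{lemma}\label{lem:james}
There is a pointed $G$-homotopy equivalence
$\bigvee_{n\ge1}\Sigma\widehat G^n\to\Sigma J(G)$.
\end{lemma}

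\begin{proof}
All maps and homotopies in this proof are pointed and equivariant. Let
$F_i\subset G^n$ consist of the tuples with a $1$ among the first $i$ entries,
and let $F_0$ be the base point. Since $\{1\}\subset G$ is a $G$-cofibration, so
are the inclusions $F_{i-1}\subset F_i\subset G^n$. Also
$J_n=J_{n-1}\cup_{F_n}G^n$.

For any pointed $G$-space $Y$, the homomorphism
$[\Sigma G^n,Y]\to[\Sigma F_i,Y]$ is onto. Indeed, by induction on $i$ a class
on $\Sigma F_i$ can be multiplied by one in the image so as to become trivial on
$\Sigma F_{i-1}$. It then comes from $\Sigma(F_i/F_{i-1})$. It therefore lies in
the image, because the collapse $F_i\to F_i/F_{i-1}$ extends over $G^n$: replace
the $i$-th entry by $1$ and then collapse.

Taking $Y=\Sigma F_n$ gives a left homotopy inverse of
$\Sigma F_n\to\Sigma G^n$. So the connecting map $\widehat G^n\to\Sigma F_n$ of
the cofibre sequence is null. By naturality, so is the connecting map
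$\widehat G^n\to\Sigma J_{n-1}$, whose mapping cone is $\Sigma J_n$. Thus the
inclusion of $\Sigma J_{n-1}$ extends to an equivalence
$\Sigma J_{n-1}\vee\Sigma\widehat G^n\to\Sigma J_n$. Now take the union over $n$
along these cofibrations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
(1) For a $G$-space $X$, let $X_{\com}$ be the set of points whose isotropy
group contains its own centralizer. This condition passes to larger subgroups,
so $G$-homotopy equivalences restrict to these subspaces. By
Lemma~\ref{lem:isotropy},
\[
J(G)_{\com}=\Comm(G),\qquad(\widehat G^n)_{\com}=\widehat{\Ho}(\Z^n,G).
\]
Restricting Lemma~\ref{lem:james} gives the first equivalence. Using $X_{\max}$
in place of $X_{\com}$ gives the one with subscripts $1$, by
Lemma~\ref{lem:component} and Theorem~\ref{thm:main}(1).

(2) The functor $X\mapsto G_+\wedge_NX^T=\widetilde X/(G/N)$ on pointed
$G$-spaces preserves homotopies, wedges and suspensions. Applied to
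Lemma~\ref{lem:james}, it gives
\[
\Sigma\big((G\times_NJ(T))/(G/N)\big)\simeq\bigvee_{n\ge1}\Sigma Q_n.
\]
The cofibration $G/N\subset G\times_NJ(T)$ has a retraction, so $G/N$ splits off
after one suspension.

(3) The base point of $\widehat G^n=J_n/J_{n-1}$ has the $G$-contractible open
neighborhood $U_n/J_{n-1}$, and its complement is a smooth $G$-manifold. By
Theorem~\ref{thm:manifolds} and Lemma~\ref{lem:formal}, $\widehat G^n$ is good.
Hence $G\times_N\widehat T^n\to\widehat{\Ho}(\Z^n,G)_1$ is a homology
isomorphism. It factors through the collapse $G\times_N\widehat T^n\to Q_n$,
which is a homology isomorphism because $\widetilde H_*(G/N)=0$.
\end{proof}

\section{An example given by $SU(2)$}

For $G=SU(2)$, the space $\Comm(G)$ is path-connected and $G/N=\RP^2$. A
commuting word with a non-central letter lies in exactly one maximal torus. So
$\Theta$ collapses one copy of $\RP^2$ over each word $(-1,\dots,-1)$, the empty
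word included, and is one-to-one elsewhere. The Weyl group acts by sign on both
$V=H_1(T)$ and $H_2(G/T)$. By Theorem~\ref{thm:main}, the homology of
$\Comm(SU(2))$ over $\Z[1/2]$ is free, with Poincar\'e series
\[
\sum_{k\text{ even}}t^k+t^2\sum_{k\text{ odd}}t^k=\frac{1+t^3}{1-t^2}.
\]

\end{document}
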